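\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\sS}{{\mathbb S^1}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[The area preserving elastic flow without length penalization]{Area preserving elastic wires without length penalization:\\ convergence or decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sixth-order area preserving elastic flow of closed planar curves when the length is not penalized. Every solution either converges exponentially to an area constrained critical point, or its energy decays to zero at a universal polynomial rate. For generic initial data, the only possible limits are circles covered at most four times. For embedded initial data, we find the optimal energy threshold for convergence.
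\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma\colon\sS\to\RR^2$ be a smooth regular curve with unit tangent $\tau$. Let $\nu$ be the counter-clockwise rotation of $\tau$ by $\pi/2$, and define the signed curvature by $\partial_s\tau=k\nu$. Viewed as an elastic wire, the curve has the bending energy, signed area and length
\[
\sE(\gamma)=\frac12\int_\sS k^2\intd s,\qquad \sA(\gamma)=-\frac12\int_\sS\langle\gamma,\nu\rangle\intd s,\qquad \sL(\gamma)=\int_\sS\intd s .
\]
Langer \cite{L} introduced the $H^{-1}$-gradient flow of $\sE+\lambda\sL$, a local equation which keeps $\sA$ fixed. Her main theorem gives global existence for $\lambda\geq0$ and convergence for $\lambda>0$. For $\lambda=0$, she showed that the length is unbounded if the area vanishes, and observed that a length bound would imply convergence. Whether such a bound holds for nonzero area, and what happens if it fails, remained open.

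For $\lambda=0$, the natural scale invariant quantity is $\sI=\sE^2|\sA|$. Bucur and Henrot \cite{BH} and Ferone, Kawohl and Nitsch \cite{FKN} proved that
\begin{equation}\label{eq:BH}
\sI(\gamma)\geq\pi^3\quad\text{for all embedded }\gamma .
\end{equation}
Among immersed curves of given area, however, the infimum of $\sE$ is zero.

The closest dynamical result that we know is due to Hauser, Scharrer and West \cite{HSW}. It concerns a different equation, the nonlocal $L^2$-gradient flow of $\sE$ at fixed area. They prove convergence for embedded curves with less energy than two of the optimal drops of \cite{BH}, and ask whether this hypothesis can be weakened. For rotation index one, they also classify the critical points and give sufficient conditions for bounded and for diverging length.

Here we treat Langer's flow with $\lambda=0$ for all initial data. After a reparametrization, it reads
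\begin{equation}\label{eq:ivp}
\begin{cases}
\partial_t\gamma=\partial_s^2\big(\partial_s^2k+\frac12k^3\big)\,\nu&\text{ in }(0,\infty)\times\sS,\\
\gamma(0,\cdot)=\gamma_0&\text{ on }\sS .
\end{cases}
\end{equation}
The smooth regular curve $\gamma_0$ may have any rotation index $\omega$ and any area $A_0$.

\begin{thm}[Convergence or decay]\label{thm:main}
There is a universal constant $\sigma>0$ such that every solution of \eqref{eq:ivp} satisfies the following.
\begin{enumerate}
\item[(i)] If $\omega\neq0$ and
\begin{equation}\label{eq:crit}
\frac{\sE(\gamma(t))^2A_0}{\omega^3}\geq\pi^3\quad\text{for all }t\geq0,
\end{equation}
then $\gamma(t)$ converges exponentially in every $C^j$ to a stationary solution.
\item[(ii)] Otherwise, there is $C=C(\gamma_0)$ such that for all $t>0$,
\[
\sE(\gamma(t))\leq Ct^{-\sigma}\qquad\text{and}\qquad\diam\gamma(t)\geq C^{-1}t^\sigma .
\]
\end{enumerate}
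\end{thm}

The $\omega$-fold circle gives equality in \eqref{eq:crit}, so the criterion is sharp. All possible limits are listed in Proposition~\ref{prop:class}. Case (ii) occurs whenever $\omega A_0\leq0$. By \eqref{eq:BH}, a solution which is embedded at arbitrarily large times converges, whatever its energy. In particular, no solution becomes infinitely long while retaining a positive amount of energy.

Most stationary solutions are not reached from typical data. Let $\mathfrak D$ be the set of initial data for which (ii) holds. Let $\mathfrak C$ be the set of those whose solution converges to a circle covered at most four times.

\begin{thm}[Generic behavior]\label{thm:generic}
In the $C^\infty$-topology, $\mathfrak C$ and $\mathfrak D$ are open, and $\mathfrak C\cup\mathfrak D$ is dense. In particular, for $|\omega|\geq5$ the energy decays to zero for an open and dense set of initial data.
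\end{thm}

A \emph{drop} is a positively oriented simple loop $[0,l]\to\RR^2$ of class $W^{2,2}$, parametrized by arclength, with $\int k\intd s=\pi$. By \cite{BH}, $\sI$ has a minimizer $\gamma^\ast$ among drops. We set $C^\ast=8\,\sI(\gamma^\ast)$. Numerically $C^\ast\approx121.7$, but we do not use this value.

\begin{thm}[Optimal threshold for embedded curves]\label{thm:emb}
If $\gamma_0$ is embedded and $\sI(\gamma_0)\leq C^\ast$, the solution stays embedded and converges exponentially to a circle. For every $\varepsilon>0$, there is an embedded $\gamma_0\in\mathfrak D$ with $\sI(\gamma_0)<C^\ast+\varepsilon$.
\end{thm}

The use of two drops as an energy barrier for a flow is taken from \cite[Theorem 1.2]{HSW}. The new points are its optimality and the identification of the limit.

The main obstacle to Theorem~\ref{thm:main} is that energy could escape to large scales. A curve made of $n$ nearly stationary loops of size $n$ has energy of order one and dissipates very little. We exclude this by a time-independent bound on $\int|k|^p\intd s$ for a universal $p<2$. To prove it, we construct a functional which measures the energy above a given length scale, and whose time derivative is quadratic in the deviation from stationarity. A weighted integral of these functionals over all scales then decreases along the flow.

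We do not obtain the optimal $\sigma$. It is at most $1/6$, and the rate $t^{-1/6}$ holds for solutions in case (ii) with bounded total absolute curvature, see Remark~\ref{rem:rate}. Whether it holds for all of them remains open.

Section~\ref{sec:basic} fixes the notation and studies an ordinary differential equation for the curvature. Section~\ref{sec:stat} deals with stationary solutions, and Section~\ref{sec:Lp} with the $L^p$-bound. The three theorems are proved in Sections~\ref{sec:conv}, \ref{sec:generic} and~\ref{sec:emb}.

\section{Basic properties}\label{sec:basic}

\subsection{Notation and known facts}

A prime denotes $\partial_s$, and functions on a closed curve are regarded as periodic functions of $s\in\RR$. We write
\[
W=k''+\tfrac12k^3,\qquad f=W',\qquad \sD=\int_\sS f^2\intd s .
\]
The normal speed in \eqref{eq:ivp} is $f'$, so a closed curve is stationary exactly if $W$ is constant. Under a variation $v\nu$, one has $\delta(\mathrm ds)=-kv\intd s$ and $\delta k=v''+k^2v$. Hence $\delta\sE=\int Wv\intd s$, $\delta\sA=-\int v\intd s$, and
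\begin{equation}\label{eq:J}
\delta W=Jv:=v''''+\tfrac52(k^2v')'+\big(3k'^2+4kk''+\tfrac32k^4\big)v .
\end{equation}
Dilation about a point $x_0$ yields
\begin{equation}\label{eq:scaling}
\sE=-\int_\sS W\langle\gamma-x_0,\nu\rangle\intd s .
\end{equation}
For $x_0$ on the curve, $\sL=-\int\langle\gamma-x_0,k\nu\rangle\intd s\leq\sqrt{2\sE\sL}\,\diam\gamma$. Together with Fenchel's theorem, this gives
\begin{equation}\label{eq:fenchel}
\sL\geq2\pi^2/\sE,\qquad\diam\gamma\geq\pi/\sE .
\end{equation}

From \cite[Lemmas 3.3, 3.5, 5.5, Theorem 5.6, and their proofs]{L}, we use that \eqref{eq:ivp} has a unique global smooth solution, that $\sA$ and $\omega$ are constant along it, and that
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\sE=-\sD,\qquad\frac{\mathrm d}{\mathrm dt}\sL\leq C\sE^5,\label{eq:dec}\\
\Vert\partial_s^jk\Vert_{L^2}(t)\leq\Vert\partial_s^jk\Vert_{L^2}(0)+C(j,E_0)\quad\text{if }\sE(\gamma_0)\leq E_0 .\label{eq:bounds}
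\end{gather}
For normal graphs the equation is quasilinear parabolic, see \cite[Section 4 and Appendix A]{L}. By the implicit function theorem, solutions therefore depend smoothly on the initial datum on bounded time intervals.

\subsection{An ordinary differential equation for the curvature}

Along any curve, $z=(k,k',k'')$ satisfies
\[
z'=X(z)+(0,0,f),\qquad X(z)=\big(z_2,z_3,-\tfrac32z_1^2z_2\big).
\]
The field $X$ has the first integrals
\[
W=z_3+\tfrac12z_1^3,\qquad H=\tfrac12z_2^2+\tfrac18z_1^4-Wz_1,\qquad\varrho=(W^4+|H|^3)^{1/12}.
\]
The function $\varrho$ is positive for $z\neq0$ and homogeneous of degree one under $z\mapsto(rz_1,r^2z_2,r^3z_3)$. So it is comparable to $|k|+|k'|^{1/2}+|k''|^{1/3}$. Off the origin, $\partial_{z_3}(\varrho^3)$ is continuous and homogeneous of degree zero, hence bounded. This gives
\begin{equation}\label{eq:rho}
|\varrho^3(s_2)-\varrho^3(s_1)|\leq C\int_{s_1}^{s_2}|f|\intd s .
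\end{equation}

\begin{lem}\label{lem:ode}
There is a universal $C$ such that on every interval $I$ of length $r$,
\[
\sup_I\varrho\leq C\bigg(\frac1r+\Big(\frac1r\int_Ik^2\intd s\Big)^{1/2}+\Big(\int_I|f|\intd s\Big)^{1/3}\bigg).
\]
\end{lem}

\begin{proof}
By scaling, let $\sup_I\varrho=1$. We may assume $r\geq1$ and $\int_I|f|\intd s\leq c_0$ for a small $c_0>0$. Then $\varrho\geq\frac12$ on $I$ by \eqref{eq:rho}. By Gronwall's lemma, on each unit subinterval $z$ is $Cc_0$-close to an integral curve $\bar z$ of $X$ in the compact set $\{\frac12\leq\varrho\leq1\}$. No such curve has $\bar z_1\equiv0$, so $\int\bar z_1^2\intd s\geq c$ by compactness. For small $c_0$, it follows that $\int_Ik^2\intd s\geq cr/4$.
\end{proof}

Next we parametrize the orbits of $X$. Let $z\neq0$. We have $-4z_2^2=z_1^4-8Wz_1-8H$. As a polynomial in $z_1$, the right hand side is strictly convex and has real zeros $m\pm a$ with $a\geq0$. It has no cubic or quadratic term, so it equals $((z_1-m)^2-a^2)P$, where
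\[
P=(z_1+m)^2+2m^2+a^2,\qquad W=\tfrac12m(m^2+a^2),\qquad H=\tfrac18(a^2-m^2)(3m^2+a^2).
\]
Thus $z_1=m+a\cos\vartheta$ and $z_2=-\frac12a\sqrt P\sin\vartheta$ for an angle $\vartheta$.

\begin{lem}\label{lem:coord}
The functions $(m,x,y)=(m,a\cos\vartheta,a\sin\vartheta)$ are smooth coordinates on $\RR^3\setminus\{0\}$, and $X=\frac12\sqrt P\,\partial_\vartheta$. For each smooth $g$ on $\RR^3\setminus\{0\}$, the first integral $\oint g:=\int_0^{2\pi}2gP^{-1/2}\intd\vartheta$ is smooth, and there is a smooth $u$ with
\[
g=Xu+\frac{\sqrt P}{4\pi}\oint g .
\]
\end{lem}

\begin{proof}
By the above, $(m,x,y)\mapsto(z_1,z_2,W)$ is a smooth bijection of $\RR^3\setminus\{0\}$. For $a>0$ the zeros $m\pm a$ are simple, so the inverse is smooth there. For $a=0$ the differential is $(\mathrm dm+\mathrm dx,-\frac12\sqrt6|m|\intd y,\frac32m^2\intd m)$, which is invertible. The formula for $X$ follows from $Xz_1=z_2$. Finally, let $R_\phi$ be the rotation of $(x,y)$ by $\phi$. Integration by parts shows that $u=\frac1{2\pi}\int_0^{2\pi}\phi\,(2gP^{-1/2})\circ R_\phi\intd\phi$ has the required property.
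\end{proof}

For $a>0$, $\oint g$ is the arclength integral of $g$ over one period. We need the turning angle and the energy per period,
\[
\Theta=\oint z_1,\qquad E=\oint\tfrac12z_1^2>0 .
\]
They are homogeneous of degree zero and one, respectively. On $\{a=0\}$ we have $|\Theta|=2\pi\sqrt{2/3}$, and on $\{m=0\}$ we have $\Theta=0$.

\section{Stationary solutions}\label{sec:stat}

\subsection{Classification}

Curves with constant $W$ are well studied, see \cite{ACCG,VDM,BH}. In particular, \eqref{eq:position} below is known, and for $\omega=1$ the following list appears in \cite{HSW}. We give a short proof for all $\omega$, which also orders the energies.

\begin{prop}\label{prop:class}
Every stationary solution has $\omega\sA>0$. Up to similarity, the stationary solutions with rotation index $\omega\neq0$ are the $\omega$-fold circle and, for each integer $n>\sqrt{3/2}\,|\omega|$, one curve $\gamma_{\omega,n}$ whose curvature has $n$ periods. The values $\sI(\gamma_{\omega,n})$ exceed the value $\pi^3|\omega|^3$ of the circle, and they increase strictly to infinity with $n$.
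\end{prop}

\begin{proof}
By \eqref{eq:scaling}, $\sE=2W\sA$. After scaling and possibly reversing the orientation, we have $W=\frac12$, so $\sA=\sE$ and $\sI=\sE^3$. The orbits of $X$ with $W=\frac12$ are labelled by $H\geq-\frac38$, with equality for the unit circle. Since $(2k'\tau-k^2\nu)'=2W\tau$, there is a point $x_0$ with
\begin{equation}\label{eq:position}
\gamma-x_0=2k'\tau-k^2\nu .
\end{equation}
So for $H>-\frac38$, a shift by one period rotates the curve about $x_0$ by $\Theta$. It closes after $n$ periods with rotation index $\omega$ exactly if $n\Theta=2\pi\omega$.

Using $P=6m^2+4ma\cos\vartheta+a^2(1+\cos^2\vartheta)$, we find for $m,a>0$ that
\[
\partial_a\Theta=2m\int_0^{2\pi}\frac{4m\cos\vartheta-a\sin^2\vartheta}{P^{3/2}}\intd\vartheta<0,
\]
because $P(\vartheta)>P(\pi-\vartheta)$ when $\cos\vartheta>0$. Now $\Theta$ depends only on $a/m$. On $\{W=\frac12\}$, this ratio has positive derivative in $H$ and covers $(0,\infty)$. Hence $\partial_H\Theta<0$, and $\Theta$ decreases from $2\pi\sqrt{2/3}$ to $0$. This proves the first two claims.

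The equations for $k''$ and $k'^2$ imply
\begin{equation}\label{eq:action}
kk'^2=Hk+\tfrac38k^2+\tfrac14(k^2k')' .
\end{equation}
Therefore
\begin{equation}\label{eq:S}
S(H):=\oint kk'^2=2\int_{m-a}^{m+a}k\sqrt{2H+k-\tfrac14k^4}\intd k=H\Theta+\tfrac34E .
\end{equation}
The integral in $k$ shows $\partial_HS=\Theta$, so $S>0$ for $H>-\frac38$. It follows that
\[
\tfrac34\,\partial_H(E/\Theta)=-S\,\Theta^{-2}\partial_H\Theta>0,\qquad\tfrac34\,\partial_HE=-H\,\partial_H\Theta .
\]
Thus $E/\Theta$ increases strictly from $\frac12$. It tends to infinity, since $E$ increases for $H>0$ and $\Theta\to0$. The last claim follows from $\sE=2\pi\omega E/\Theta$.
\end{proof}

\subsection{The second variation and a gradient inequality}

Let $\gamma_\ast$ be stationary with $W\equiv W_\ast$. It is a critical point of $\sE+W_\ast\sA$ with second variation $\sB(v)=\int vJv\intd s$. Let $\mathcal K$ be the space of normal components of Killing fields along $\gamma_\ast$.

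\begin{lem}\label{lem:second}
If $Jv$ is constant and $\int v\intd s=0$, then $v\in\mathcal K$. If $\gamma_\ast$ is a circle with $|\omega|\leq4$, then $\sB(v)\geq c\Vert v\Vert_{W^{2,2}}^2$ for $v\perp\mathcal K$. In all other cases, there is $v$ with $\int v\intd s=0$ and $\sB(v)<0$.
\end{lem}

\begin{proof}
Let $W_\ast=\frac12$. On the $\omega$-fold unit circle, $J=(\partial_s^2+1)(\partial_s^2+\frac32)$, and the frequencies are $j/\omega$ with $j\in\mathbb Z$. The claims follow since $\sqrt{3/2}$ is irrational and $\frac65<\sqrt{3/2}<\frac54$.

Now let $H>-\frac38$. Let $\gamma_H\colon\RR\to\RR^2$ be the corresponding curve, closed or not, with $x_0=0$, $\tau(0)=(1,0)$ and $k$ maximal at $s=0$. Let $T$ be the period of $k$. By \eqref{eq:position}, translations, rotations, dilations and variations of $H$ give the five solutions
\[
\nu_1,\quad\nu_2,\quad k',\quad k^2,\quad v_H=\langle\partial_H\gamma_H,\nu\rangle
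\]
of the fifth-order equation $(Jv)'=0$. Differentiating the rotational symmetry of $\gamma_H$ in $H$ yields $v_H(s+T)=v_H(s)+2(\partial_H\Theta)k'(s)$, so $v_H$ is unbounded. The shift by $T$ rotates $(\nu_1,\nu_2)$ by $\Theta\in(0,2\pi)$, and it fixes the odd function $k'$ and the even function $k^2$. Hence the five solutions form a basis. The bounded solutions are $\mathcal K\oplus\RR k^2$, which proves the first claim.

For $m\geq0$ and $a>0$, let $\mu(m,a)$ be the minimum of $\int_0^TvJv\intd s$ over even $T$-periodic $v$ with mean zero and unit $L^2$-norm. It is continuous in $(m,a)$. For $m>0$ it does not vanish. Indeed, a minimizer would solve $(Jv)'=0$, and would thus be a multiple of $k^2$. For $m=0$ we have $k''=-\frac12k^3$, $\oint k=0$ and $\oint k^2k'^2=\frac16\oint k^6$. Then \eqref{eq:J} gives $\oint kJk=-\frac16\oint k^6<0$. So $\mu<0$ everywhere.
\end{proof}

The next lemma is the nondegenerate case of the \L ojasiewicz--Simon inequality \cite{S}.

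\begin{lem}\label{lem:loja}
Let $\gamma$ be sufficiently $C^5$-close to $\gamma_\ast$, with $\sA(\gamma)=\sA(\gamma_\ast)$. Up to a rigid motion and a reparametrization, $\gamma=\gamma_\ast+u\nu_\ast$ with $u\perp\mathcal K$ small in $C^5$, and
\[
|\sE(\gamma)-\sE(\gamma_\ast)|\leq C(\gamma_\ast)\,\sD(\gamma).
\]
If $\gamma_\ast$ is a circle with $|\omega|\leq4$, then also $\sE(\gamma)-\sE(\gamma_\ast)\geq c\Vert u\Vert_{W^{2,2}}^2$.
\end{lem}

\begin{proof}
The representation follows from the implicit function theorem. The map $u\mapsto(f,\sA-\sA(\gamma_\ast))$ from $W^{5,2}\cap\mathcal K^\perp$ to $L^2\times\RR$ is smooth near $0$ and vanishes at $0$. Its derivative there is $v\mapsto((Jv)',-\int v\intd s)$. This operator is injective by Lemma~\ref{lem:second}, and hence bounded below by ellipticity. So $\Vert u\Vert^2_{W^{5,2}}\leq C\sD$. Both claims now follow from the expansion of $\sE+W_\ast\sA$, which gives $\sE(\gamma)-\sE(\gamma_\ast)=\frac12\sB(u)+O(\Vert u\Vert^3_{W^{2,2}})$.
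\end{proof}

\section{A curvature bound below the energy exponent}\label{sec:Lp}

All constants in this section are universal.

\begin{thm}\label{thm:Lp}
There are $p\in(1,2)$ and $C>0$ such that every solution of \eqref{eq:ivp} satisfies
\[
\sup_{t\geq0}\int_\sS|k|^p\intd s\leq C\,\sL(\gamma_0)^{2-p}\,\sE(\gamma_0).
\]
\end{thm}

\subsection{A cut-off compatible with the stationary equation}

An arbitrary cut-off of the energy density would produce errors that are linear in $f$. The following correction removes them. It is modelled on the Poincar\'e--Cartan form and on Whitham's averaging over periods \cite{Wh}.

\begin{lem}\label{lem:form}
There are functions $\beta_1,\beta_2$ and a one-form $\alpha$ on $\RR^3$, all smooth with compact support, such that $\beta_2=1$, $\beta_1=0$ and $\alpha=0$ near the origin, and
\begin{equation}\label{eq:form}
X\beta_1=X\beta_2=0,\qquad\mathrm d\alpha(X,\cdot)=\tfrac12z_1^2\intd\beta_2+z_1\intd\beta_1 .
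\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $h\colon\RR\to(0,\infty)$ with $h(\Theta)=|\Theta|$ for $|\Theta|\geq1$. Choose a smooth $\varphi$ with $\varphi(r)=r$ for $r\leq1$ and $\varphi(r)=0$ for $r\geq2$. With $\Phi(E,\Theta)=h(\Theta)\,\varphi(E/h(\Theta))$, we define first integrals on $\RR^3\setminus\{0\}$ by
\[
\beta_2=\partial_E\Phi,\qquad\beta_1=\partial_\Theta\Phi,\qquad\beta_0=\Phi-E\beta_2-\Theta\beta_1 .
\]
Then $\mathrm d\beta_0=-E\intd\beta_2-\Theta\intd\beta_1$. Since $\Theta$ is bounded and $E$ is comparable to $\varrho$, the triple $(\beta_0,\beta_1,\beta_2)$ equals $(0,0,1)$ for small $z$ and vanishes for large $z$. Where $|\Theta|>1$, the function $\Phi$ is homogeneous of degree one, so $\beta_0=0$. In particular, $\beta_0$ vanishes near $\{a=0\}$, which is the set where $\mathrm d\vartheta$ is singular.

Let $u_1$ and $u_2$ be given by Lemma~\ref{lem:coord} for $g=z_1$ and $g=\frac12z_1^2$. Then
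\[
\alpha=u_2\intd\beta_2+u_1\intd\beta_1+\frac{\beta_0}{2\pi}\intd\vartheta
\]
is smooth on $\RR^3$, and
\[
\mathrm d\alpha(X,\cdot)=\Big(Xu_2+\frac{\sqrt P}{4\pi}E\Big)\intd\beta_2+\Big(Xu_1+\frac{\sqrt P}{4\pi}\Theta\Big)\intd\beta_1=\tfrac12z_1^2\intd\beta_2+z_1\intd\beta_1 .\qedhere
\]
\end{proof}

\subsection{The energy above the unit scale}

We evaluate $\beta_1$, $\beta_2$ and $\alpha$ on a smoothed version of $z$, so that no derivatives of $f$ will appear. Let $\eta(\xi)=\max\{1-\xi^2,0\}$ and
\[
e(s)=\int_\RR\eta(\xi)^8k(s+\xi)^2\intd\xi,\qquad Y(s)=\Big(\int_\RR\eta(\xi)^2f(s+\xi)^2\intd\xi\Big)^{1/2},\qquad N=1+Y .
\]
Since $\eta$ decreases in $|\xi|$, \eqref{eq:rho} gives
\begin{equation}\label{eq:tail}
\eta(\xi)\varrho^3(s+\xi)\leq\varrho^3(s)+CY(s).
\end{equation}
We now make three choices.

First, let $B_0\subset\RR^3$ be a ball containing all points within distance one of the supports of $\beta_1$, $\beta_2$ and $\alpha$. By \eqref{eq:tail}, there is $e_0>0$ such that
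\begin{equation}\label{eq:e0}
z(s)\in B_0\text{ and }Y(s)\leq1\quad\Longrightarrow\quad e(s)<e_0 .
\end{equation}
Fix a smooth $\chi_0$ with $\chi_0=1$ on $[0,e_0]$ and $\chi_0=0$ on $[2e_0,\infty)$.

Second, apply Lemma~\ref{lem:ode} on the interval of length $N(s)^{-2/7}$ centered at $s$, and then use \eqref{eq:tail}. This yields
\begin{equation}\label{eq:point}
\varrho(s)\leq CN(s)^{2/7}\quad\text{and}\quad\eta(\xi)\varrho^3(s+\xi)\leq CN(s)\qquad\text{if }e(s)\leq2e_0 .
\end{equation}
So there is an open ball $B_1$ about the origin which contains $z(s)$ whenever $e(s)\leq2e_0$ and $Y(s)\leq1$.

Third, let $\Psi_\xi$ be the flow of $X$. Let $\psi\in C_c^\infty(-\frac12,\frac12)$ be nonnegative with integral one, and put $M_0=\int\psi(\xi)\Psi_\xi\intd\xi$. We take $\psi$ so concentrated at $0$ that $|DM_0-\mathrm{Id}|\leq\frac12$ on $2B_1$. Then $M_0$ is an embedding there. Hence there is a smooth $Z\colon\RR^3\to\RR^3$ with $Z\circ M_0=\mathrm{id}$ on $B_1$. Note that $Z(0)=0$.

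Along a curve, we set
\[
M(s)=\int_\RR\psi(\xi)z(s+\xi)\intd\xi,\qquad\zeta=Z(M),\qquad\chi=\chi_0(e),
\]
and we define
\[
Q(\gamma)=\int_\sS\chi\,q\intd s,\qquad q=\tfrac12\beta_2(\zeta)k^2+\beta_1(\zeta)k+\alpha_\zeta(\zeta').
\]
After integration by parts, each component of $M$ has the form $\int\tilde\psi(\xi)k(s+\xi)\intd\xi$ with $\tilde\psi\in C_c^\infty(-\frac12,\frac12)$. Therefore $|\partial_s^jM|\leq C_j\sqrt e$. It follows that $|\chi q|\leq C(1+k^2)$. It also follows that for some $e_1\in(0,e_0)$, on $\{e<e_1\}$ the point $\zeta$ lies in the neighborhood of $0$ from Lemma~\ref{lem:form}. In particular, $\chi q=\frac12k^2$ there.

\begin{prop}\label{prop:Q}
Let $\sT=\{e_1\leq e\leq2e_0\}$. Along \eqref{eq:ivp},
\[
\frac{\mathrm d}{\mathrm dt}Q\leq-\int_{\{e<e_1\}}f^2\intd s+C\int_\sT\big(f^2+(1+k^2)Y^2\big)\intd s .
\]
\end{prop}

\begin{proof}
\textit{Step 1: The time derivative.}
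Since $Q$ is geometric, we may reparametrize so that $\partial_t\gamma=f'\nu+kf\tau$. A dot denotes $\partial_t$ in this parametrization. Then
\[
\partial_t(\mathrm ds)=k'f\intd s,\qquad\partial_t(k\intd s)=(f''+k^2f)'\intd s .
\]
For a test function $g$, integration by parts and $f=k'''+\frac32k^2k'$ give
\begin{align}
\int g\,\partial_t(k\intd s)&=-\int f\,(g'''+k^2g')\intd s,\label{eq:t1}\\
\int g\,\partial_t(\tfrac12k^2\intd s)&=-\int f\,\big(gf+g'(3k''+k^3)+3g''k'+g'''k\big)\intd s .\label{eq:t2}
\end{align}
Moreover, $\partial_t(\alpha_\zeta(\zeta')\intd s)=\big(\mathrm d\alpha_\zeta(\dot\zeta,\zeta')+(\alpha_\zeta(\dot\zeta))'\big)\intd s$. With $g_i=\chi\beta_i(\zeta)$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}Q=\int_\sS\big(-g_2f^2-F_1f+F_2\big)\intd s,
\]
where
\begin{align*}
F_1&=g_2'(3k''+k^3)+3g_2''k'+g_2'''k+g_1'''+k^2g_1',\\
F_2&=\dot\chi\,q-\chi'\alpha_\zeta(\dot\zeta)+\chi\,\Xi(\dot\zeta),\qquad\Xi=\tfrac12k^2(\mathrm d\beta_2)_\zeta+k(\mathrm d\beta_1)_\zeta-\mathrm d\alpha_\zeta(\zeta',\cdot).
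\end{align*}
The integrand equals $-f^2$ on $\{e<e_1\}$ and vanishes on $\{e>2e_0\}$. So it suffices to prove
\begin{equation}\label{eq:claim}
|F_1|\leq CY\quad\text{and}\quad|F_2|\leq C(1+k^2)Y^2\qquad\text{on }\sT .
\end{equation}
Fix $s\in\sT$. In the integrals below, $k$, $f$ and $\varrho$ are evaluated at $s+\xi$.\smallskip

\textit{Step 2: Bounds for arbitrary $Y$.}
For $1\leq j\leq3$, H\"older's inequality and \eqref{eq:point} yield
\begin{equation}\label{eq:de}
|\partial_s^je|\leq C\int\eta^{8-j}k^2\intd\xi\leq Ce^{1-j/7}\Big(\int\eta k^2\intd\xi\Big)^{j/7}\leq CN^{2j/21}.
\end{equation}
The derivatives of $\zeta$ are bounded at $s$. Hence $|\partial_s^j\chi|+|\partial_s^jg_i|\leq CN^{j/7}$. Together with $\varrho(s)\leq CN^{2/7}$, this gives $|F_1|\leq CN$.

The arclength distance $\xi$ between two points of the curve changes at the rate $\int_0^\xi k'f$. So by \eqref{eq:t1}, each component of $\dot M$ has the form
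\[
-\int f\,(\tilde\psi'''+k^2\tilde\psi')\intd\xi+\int\tilde\psi'k\Big(\int_0^\xi k'f\Big)\intd\xi .
\]
For $|\xi|\leq\frac12$ we have $k^2+|k'|\leq CN^{2/3}$ by \eqref{eq:point}, and $\int_{-1/2}^{1/2}|k|\intd\xi\leq C$. Therefore
\begin{equation}\label{eq:zetadot}
|\dot\zeta|\leq CN^{2/3}Y .
\end{equation}
In the same way, \eqref{eq:t2}, the monotonicity of $\eta$, \eqref{eq:point} and \eqref{eq:de} give
\begin{align*}
|\dot e|&\leq2Y^2+C\int\eta^5(1+\varrho^3)|f|\intd\xi+C\int\eta^5k^2\intd\xi\int\eta^2|k'f|\intd\xi\\
&\leq CNY+CN^{2/7}N^{2/3}Y\leq CNY .
\end{align*}
Thus $|F_2|\leq C(1+k^2)NY$. For any fixed $\delta>0$, this proves \eqref{eq:claim} when $Y\geq\delta$.\smallskip

\textit{Step 3: Cancellation for small $Y$.}
Let $Y\leq\delta\leq1$. Then $z(s)\in B_1$. Put $\bar z(\xi)=\Psi_\xi(z(s))$. By \eqref{eq:point} and Gronwall's lemma, $|z(s+\xi)-\bar z(\xi)|\leq CY$ for $|\xi|\leq\frac12$. By the choice of $Z$, averaging $\bar z$ with $\psi$ and applying $Z$ returns $\bar z$ near $\xi=0$. Hence
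\begin{equation}\label{eq:close}
|\partial_s^j\zeta(s)-\partial_\xi^j\bar z(0)|\leq C_1Y\quad\text{for }0\leq j\leq3 .
\end{equation}
We fix $\delta$ with $C_1\delta<1$.

If $e(s)\geq e_0$, then $z(s)\notin B_0$ by \eqref{eq:e0}. So $\zeta(s)$ lies outside the supports of $\beta_1$, $\beta_2$ and $\alpha$, and $F_1=F_2=0$ at $s$.

If $e(s)<e_0$, then $\chi=1$ in a space-time neighborhood. Since $\beta_i(\bar z)$ is constant, \eqref{eq:close} gives $|\partial_s^jg_i|\leq CY$ for $1\leq j\leq3$. By \eqref{eq:form} and \eqref{eq:close}, also $|\Xi|\leq CY$. With \eqref{eq:zetadot}, we arrive at \eqref{eq:claim}.
\end{proof}

\subsection{Integration over all scales}

We define the local length scale $\ell(s)$ as the unique $r>0$ with
\[
r\int_{s-r}^{s+r}k^2\intd{\tilde s}=1 .
\]
Comparing nested intervals shows that $\ell$ is $1$-Lipschitz, and $\ell\leq\sL/2$ by \eqref{eq:fenchel}.

\begin{lem}\label{lem:ell}
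For $0<\varepsilon\leq\frac12$, we have $\int_\sS\ell^{\varepsilon-2}\intd s\leq C\int_\sS\ell^\varepsilon k^2\intd s$ with $C$ independent of $\varepsilon$.
\end{lem}

\begin{proof}
Start at $s_0=s$. As long as possible, choose $s_{i+1}$ with $|s_{i+1}-s_i|\leq\ell(s_i)$ and $\ell(s_{i+1})<\frac12\ell(s_i)$. Since $\min\ell>0$, this stops at some $s_n$. The interval of radius $\ell(s_n)$ about $s_n$ lies within distance $2\ell(s)$ of $s$, and $\ell\geq\frac12\ell(s_n)$ on it. Hence
\[
\int_{|\tilde s-s|\leq2\ell(s)}\ell(\tilde s)k(\tilde s)^2\intd{\tilde s}\geq\tfrac12 .
\]
In this range, $5\ell(s)\geq\ell(\tilde s)+|\tilde s-s|$. Now multiply by $\ell(s)^{\varepsilon-2}$ and integrate in $s$. The claim follows from Fubini's theorem and $\int_\RR(r+|\xi|)^{\varepsilon-2}\intd\xi\leq4r^{\varepsilon-1}$.
\end{proof}

The remaining argument is a form of Widman's hole filling \cite{Wi}.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
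\textit{Step 1: Proposition~\ref{prop:Q} in terms of $\ell$.}
If $\ell(s)\geq1$, then $e(s)\leq1/\ell(s)$. Conversely, we claim that
\begin{equation}\label{eq:eta}
\eta(\xi)^8\leq C\ell(s+\xi)\quad\text{if }e(s)\leq2e_0 .
\end{equation}
Let $r=\ell(s+\xi)$. The claim is clear if $r\geq\eta(\xi)/4$. Otherwise $\eta\geq\eta(\xi)/2$ on $[\xi-r,\xi+r]$, so that $2e_0\geq2^{-8}\eta(\xi)^8/r$.

Consequently, there is $\Lambda>2$ such that $e<e_1$ where $\ell>\Lambda-1$, and $e>2e_0$ where $\ell<1/\Lambda$. The integral of $1+k^2$ over the part of $\sT$ in any interval of length two is bounded, since $e\leq2e_0$ on $\sT$. So Fubini's theorem and \eqref{eq:eta} yield
\[
\int_\sT(1+k^2)Y^2\intd s\leq C\int_{\{\ell\leq\Lambda\}}\ell^{1/4}f^2\intd s .
\]
The same bound holds for $\int_\sT f^2\intd s$. For $R>0$, let $Q_R(\gamma)=R^{-1}Q(\gamma/R)$. Since $R^{-1}\gamma(R^6t)$ is again a solution, Proposition~\ref{prop:Q} becomes
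\begin{equation}\label{eq:QR}
\frac{\mathrm d}{\mathrm dt}Q_R\leq-\int_{\{\ell>\Lambda R\}}f^2\intd s+C\int_{\{\ell\leq\Lambda R\}}(\ell/R)^{1/4}f^2\intd s .
\end{equation}

\textit{Step 2: A Lyapunov functional.}
For $0<\varepsilon\leq\frac18$, we set
\[
\mathcal Q=\varepsilon\int_0^\infty R^{\varepsilon-1}Q_R\intd R .
\]
On a compact time interval, $Q_R=\sE$ for small $R$ and $Q_R=0$ for large $R$. So we may differentiate under the integral. Integrating \eqref{eq:QR} in $R$ gives
\[
\frac{\mathrm d}{\mathrm dt}\mathcal Q\leq(-1+C\varepsilon)\int_\sS(\ell/\Lambda)^\varepsilon f^2\intd s,
\]
which is nonpositive for small $\varepsilon$.\smallskip

\textit{Step 3: Coercivity.}
The density of $Q_R$ equals $\frac12k^2$ for $R<\ell/\Lambda$ and vanishes for $R>\Lambda\ell$. In between, it is bounded in modulus by $C(k^2+\ell^{-2})$. By Lemma~\ref{lem:ell},
\[
\Big|\mathcal Q-\frac12\int_\sS(\ell/\Lambda)^\varepsilon k^2\intd s\Big|\leq C\varepsilon\int_\sS\ell^\varepsilon(k^2+\ell^{-2})\intd s\leq C\varepsilon\int_\sS\ell^\varepsilon k^2\intd s .
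\]
We fix $\varepsilon$ so small that $\mathcal Q$ is nonincreasing and comparable to $\int\ell^\varepsilon k^2\intd s$, and put $p=2-\varepsilon$. Pointwise, $|k|^p\leq\ell^\varepsilon k^2+\ell^{\varepsilon-2}$. Using Lemma~\ref{lem:ell} once more, we conclude that
\[
\int_\sS|k|^p\intd s\leq C\mathcal Q(\gamma(t))\leq C\mathcal Q(\gamma_0)\leq C\sL(\gamma_0)^\varepsilon\sE(\gamma_0).\qedhere
\]
\end{proof}

\section{Convergence and decay}\label{sec:conv}

\subsection{Lower bounds on the dissipation}

Let $\kappa=\min\{\sE,\max|k|\}$. Since $2\sE\leq\max|k|^{2-p}\int|k|^p\intd s$, Theorem~\ref{thm:Lp} gives
\begin{equation}\label{eq:kappa}
\kappa\geq c\,\sE^{1/(2-p)}
\end{equation}
along the flow. Here $c>0$ depends only on upper bounds for $\sL(\gamma_0)$ and $\sE(\gamma_0)$.

\begin{lem}\label{lem:diss}
There are universal $c,C>0$ such that every closed curve satisfies
\begin{equation}\label{eq:alt}
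\sL\leq C\sE/\kappa^2\qquad\text{or}\qquad\sD\geq c\,\kappa^8/\sE .
\end{equation}
If $\sI\leq c$, then $\sD\geq c\,\kappa^{10}/\sE^3$.
\end{lem}

\begin{proof}
For $1/\sE\leq r\leq\sL$, Lemma~\ref{lem:ode} gives
\begin{equation}\label{eq:sup}
\kappa\leq C\max\varrho\leq C_2\big((\sE/r)^{1/2}+(r\sD)^{1/6}\big),
\end{equation}
where we take $C_2\geq1$. Let $r=4C_2^2\sE/\kappa^2$. Either $\sL\leq r$, or \eqref{eq:sup} applies and yields $r\sD\geq c\kappa^6$. This is \eqref{eq:alt}.

For the last claim, we may assume $\sL\leq C\sE/\kappa^2$ and $\sD\leq\sE^7$, because $\kappa\leq\sE$. Then \eqref{eq:sup} with $r=1/\sE$ gives $|W|\leq C\sE^3$. By \eqref{eq:scaling}, for any $s_0$,
\[
\sE=2W(s_0)\sA-\int_\sS(W-W(s_0))\langle\gamma-\gamma(s_0),\nu\rangle\intd s\leq C\sI\sE+\sL^{5/2}\sD^{1/2}.
\]
For small $\sI$, we obtain $\sD\geq\frac14\sE^2\sL^{-5}\geq c\kappa^{10}/\sE^3$.
\end{proof}

\subsection{Proof of the dichotomy}

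We prove convergence in the uniform version needed in Section~\ref{sec:generic}.

\begin{prop}\label{prop:conv}
Consider a $C^\infty$-compact set of initial data with equal area. Suppose that the energies of their solutions all tend to the same number $E_\ast>0$. Then each solution converges to a stationary solution $\gamma_\infty$, and $\Vert\gamma(t)-\gamma_\infty\Vert_{C^j}\leq C_j\exp(-ct)$ with constants that are uniform on the set.
\end{prop}

\begin{proof}
\textit{Step 1: Decay of the energy gap.}
By Dini's theorem, $\sE(\gamma(t))\to E_\ast$ uniformly. We claim that $\sE-E_\ast\leq C\sD$ for all these solutions and all large $t$. If not, there are solutions $\gamma_i$ and times $t_i\to\infty$ such that $\sE-E_\ast>i\sD$ at $\gamma_i(t_i)$. Then $\sD\to0$ along this sequence, while $\kappa$ is bounded below by \eqref{eq:kappa}. By \eqref{eq:alt}, the lengths are bounded.

In view of \eqref{eq:fenchel} and \eqref{eq:bounds}, a subsequence converges smoothly after translation and reparametrization. The limit is stationary, has energy $E_\ast$, and has the same area. This contradicts Lemma~\ref{lem:loja}. By \eqref{eq:dec}, $\sE-E_\ast=\int_t^\infty\sD$ therefore decays exponentially.\smallskip

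\textit{Step 2: Convergence of the curves.}
Interpolation and \eqref{eq:bounds} give $\Vert\partial_s^jf\Vert_{C^0}\leq C_j\sD^{1/4}$. Summing over unit time intervals, we obtain
\[
\int_t^\infty\Vert\partial_s^jf\Vert_{C^0}\intd{\tilde t}\leq C_j\exp(-ct).
\]
Recall that $\partial_t\log|\partial_x\gamma|=-kf'$. The operator $\partial_x^j$ is a combination of arclength derivatives whose coefficients involve at most $j-1$ derivatives of $|\partial_x\gamma|$. By induction, $\log|\partial_x\gamma|$ is bounded in every $C^j$. Integrating $\partial_t\gamma=f'\nu$ now proves the estimate. The limit is regular and has $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_\ast=\lim_{t\to\infty}\sE(\gamma(t))$. Under the hypothesis of (i) we have $E_\ast>0$, and Proposition~\ref{prop:conv} gives the claim. Conversely, if $E_\ast>0$, then Propositions~\ref{prop:conv} and~\ref{prop:class} show that the hypothesis of (i) holds.

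So in case (ii), $E_\ast=0$, and hence $\sI\to0$. For large $t$, Lemma~\ref{lem:diss} and \eqref{eq:kappa} yield
\[
\frac{\mathrm d}{\mathrm dt}\sE\leq-c\,\sE^{\frac{10}{2-p}-3}.
\]
Integration gives $\sE\leq Ct^{-\sigma}$ with $\sigma=(2-p)/(2+4p)$. The bound on the diameter follows from \eqref{eq:fenchel}.
\end{proof}

\begin{rem}[The exponent]\label{rem:rate}
If $\int|k|\intd s$ stays bounded in case (ii), the proof works with $p=1$ and gives $\sE\leq Ct^{-1/6}$. No solution satisfies $\sE=o(t^{-1/6})$. Indeed, \eqref{eq:dec} would then give $\sL=o(t^{1/6})$, contradicting \eqref{eq:fenchel}.
\end{rem}

\section{Generic initial data}\label{sec:generic}

We follow the usual scheme for showing that the stable set of an unstable equilibrium is thin, compare \cite{He}. It combines an invariant cone with backward uniqueness.

We use the following form of the theorem of Lions and Malgrange \cite{LM}. Let $V\subset H_0$ be densely embedded Hilbert spaces. Let $A(t)$ be the operators associated with a $C^1$ family of bounded symmetric forms on $V$ satisfying a uniform G\aa rding inequality. If a strong solution of $\Vert\partial_t\phi+A(t)\phi\Vert_{H_0}\leq C\Vert\phi\Vert_V$ vanishes at the final time, it vanishes identically.

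\begin{lem}\label{lem:dense}
Fix a solution $\gamma^0$ and $T>0$. Consider all smooth families $\gamma^\mu$ of solutions through $\gamma^0$ with equal area, and let $v=\langle\partial_\mu\gamma^\mu,\nu\rangle|_{\mu=0}$. The resulting functions $v(T)$ are $L^2$-dense among the functions on $\gamma^0(T)$ with mean zero.
\end{lem}

\begin{proof}
Every smooth $v(0)$ with mean zero occurs. By \eqref{eq:J},
\[
\partial_tv=(Jv)''+(kfv)'+kf'v .
\]
Hence $\int v\phi\intd s$ is constant in time if $\partial_t\phi=-J(\phi'')+kf\phi'$. Let $\phi(T)\in L^2$ be orthogonal to all $v(T)$, and solve this equation from $T$ down to $0$, which is its parabolic direction. Then $\phi(0)$ is a constant. Subtracting it, we may assume $\phi(0)=0$.

Up to terms of order at most three, $J(\phi'')=\partial_s^6\phi+\frac52(k^2\phi'')''$, which is symmetric. Passing to a constant speed parametrization adds only a first-order term. So the theorem of Lions and Malgrange applies in reversed time, with $V=W^{3,2}$ and $H_0=L^2$. It gives $\phi(T)=0$.
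\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $\omega$ and let $\sI_\infty(\gamma_0)=\inf_t\sI(\gamma(t))$. This function is upper semicontinuous. By Theorem~\ref{thm:main} and Proposition~\ref{prop:class}, it takes only finitely many values in each bounded interval.\smallskip

\textit{Step 1: Openness.}
It follows that $\mathfrak D=\{\sI_\infty=0\}$ is open. For $\mathfrak C$, it suffices by continuous dependence to consider $\gamma_0$ near a circle $\gamma_\ast$ with $|\omega|\leq4$. By scaling, we may assume that the areas agree. As long as Lemma~\ref{lem:loja} applies to a rigid motion of $\gamma(t)$, we have
\[
c\Vert u(t)\Vert^2_{W^{2,2}}\leq\sE(\gamma(t))-\sE(\gamma_\ast)\leq\sE(\gamma_0)-\sE(\gamma_\ast).
\]
By interpolation with \eqref{eq:bounds}, $\Vert u(t)\Vert_{C^5}$ is then as small as we wish if $\gamma_0$ is close enough to $\gamma_\ast$. So the lemma applies for all times, and the solution converges. Its limit has $\sI$ close to $\pi^3|\omega|^3$ and is therefore a circle.\smallskip

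\textit{Step 2: Setting for the density.}
Suppose that a nonempty open set $U$ misses $\mathfrak C\cup\mathfrak D$. The function $\sI_\infty$ attains its minimum over $U$ on an open subset. So we may assume that it is constant on $U$. Let $\gamma^0$ be a solution starting in $U$, and let $\gamma_\ast$ be its limit.

On functions with mean zero on $\gamma_\ast$, we use the inner product $(v,w)_{-1}=\int v\,(-\partial_s^2)^{-1}w\intd s$. We diagonalize $\sB$ with respect to it and write $w=w_++w_-$, where $w_+$ is the part on which $\sB$ is negative. By Lemma~\ref{lem:second}, this finite dimensional part is nontrivial. For some $b>0$,
\begin{equation}\label{eq:split}
-\sB(w_+)\geq b\Vert w_+\Vert_{-1}^2,\qquad\sB(w_-)\geq0,\qquad\Vert w\Vert^2_{W^{2,2}}\leq C\big(\sB(w_-)+\Vert w\Vert^2_{-1}\big).
\end{equation}

\textit{Step 3: An invariant cone.}
We describe a normal graph $\gamma_\ast+u\nu_\ast$ by $\hat u=u-\frac12k_\ast u^2$. Its area is $\sA(\gamma_\ast)-\int\hat u\intd s$. Consider two solutions with area $\sA(\gamma_\ast)$ which satisfy $\Vert\hat u\Vert_{C^{10}}\leq\delta$ for all $t\geq T$. The difference $w$ of their functions $\hat u$ has mean zero and solves
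\[
\partial_tw=(Jw)''+\mathcal Rw,\qquad\mathcal R=\sum_{j\leq6}c_j\partial_s^j,\qquad\Vert c_j\Vert_{C^4}\leq C\delta .
\]
Integrating by parts up to four times gives $|(\mathcal Rw,w_\pm)_{-1}|\leq C\delta\Vert w\Vert^2_{W^{2,2}}$. Put $G(w)=\Vert w_+\Vert^2_{-1}-\Vert w_-\Vert^2_{-1}$. If $\delta=\delta(\gamma_\ast)$ is small, \eqref{eq:split} implies
\[
\frac12\frac{\mathrm d}{\mathrm dt}G(w)\geq-\sB(w_+)+\sB(w_-)-C\delta\Vert w\Vert^2_{W^{2,2}}\geq b\Vert w_+\Vert^2_{-1}-\frac b2\Vert w\Vert^2_{-1}=\frac b2\,G(w).
\]
Since $w$ is bounded, we must have $G(w(T))\leq0$.\smallskip

\textit{Step 4: Contradiction.}
Choose $T$ such that $\Vert\hat u^0\Vert_{C^{10}}\leq\delta/2$ for $t\geq T$. For a family as in Lemma~\ref{lem:dense}, we have $\partial_\mu\hat u^\mu|_{\mu=0}\intd s_{\gamma_\ast}=v\intd s_{\gamma^0}$. By that lemma, we can choose the family so that $G(\partial_\mu\hat u^\mu(T)|_{\mu=0})>0$. Then $G(\hat u^\mu(T)-\hat u^0(T))>0$ for small $\mu\neq0$.

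For small $|\mu|$ the initial data lie in $U$, so the limit energies agree. Proposition~\ref{prop:conv} and continuous dependence show that $\gamma^\mu(t)\to\gamma^0(t)$ smoothly as $\mu\to0$, uniformly in $t\geq0$. Hence Step 3 applies to $\gamma^\mu$ and $\gamma^0$ for small $\mu$, which is a contradiction.
\end{proof}

\section{Embedded initial data}\label{sec:emb}

We use the following description of the optimal drop from \cite[Theorem 3.5 and its proof]{BH}. It is stated there for the minimization of $\sE+\sA$, which is equivalent by scaling. The drop $\gamma^\ast$ is smooth, and $W$ is a positive constant on it. Its curvature starts with $k=0$ and $k'<0$, runs through one period and one further negative arc, and ends with $k=0$.

We normalize $W=\frac12$. By \eqref{eq:position}, $\sA(\gamma^\ast)=\sE(\gamma^\ast)$, the polar angle about $x_0$ increases strictly along $\gamma^\ast$, and the cusp points away from $x_0$. So the ray which continues the cusp does not meet the drop again.

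\begin{lem}\label{lem:gap}
We have $C^\ast<\sI(\gamma_{1,2})$.
\end{lem}

\begin{proof}
Let $H$ belong to $\gamma^\ast$ and $H_2$ to $\gamma_{1,2}$, so that $\Theta(H_2)=\pi$. We integrate \eqref{eq:action} over $\gamma^\ast$. The additional negative arc lowers $\int kk'^2\intd s$, so $\pi H+\frac34\sE(\gamma^\ast)<S(H)$. Since $\partial_HS=\Theta$ decreases, $S(H)-\pi H$ is maximal at $H_2$. By \eqref{eq:S}, the maximum is $\frac34E(H_2)$. Hence
\[
C^\ast=(2\sE(\gamma^\ast))^3<(2E(H_2))^3=\sI(\gamma_{1,2}).\qedhere
\]
\end{proof}

The next lemma is the barrier used in \cite{HSW}. We include a proof, based on the sliding argument of \cite[Section 3]{BH}.

\begin{lem}\label{lem:contact}
If a regular curve $\gamma$ is not embedded but is a smooth limit of embedded curves $\gamma_j$, then $\sI(\gamma)\geq C^\ast$.
\end{lem}

\begin{proof}
We may assume that $\gamma_j$ is the positively oriented boundary of a domain $\Omega_j$. At a multiple point of $\gamma$ all branches are tangent, since a transversal crossing would persist. The corresponding branches of $\gamma_j$ cut the common normal line. The short gaps between them lie alternately inside and outside $\Omega_j$. By the Umlaufsatz, an inner gap divides $\gamma_j$ into two arcs of total curvature $\pi+o(1)$. For an outer gap, the total curvatures are $3\pi+o(1)$ and $-\pi+o(1)$.\smallskip

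\textit{Case 1: At each multiple point, there is no outer gap for large $j$.}
Then all multiple points are double points, and each closed proper subarc of $\gamma$ has total curvature $\pi$. Divide $\gamma$ at a double point, and take a shortest closed subarc in each of the two parts. These subarcs are drops. Their areas $A_1,A_2$ are limits of the areas of disjoint subdomains of $\Omega_j$, which are cut off by inner gaps. If $E_1,E_2$ are their energies, H\"older's inequality gives
\[
\sI(\gamma)\geq(E_1+E_2)^2(A_1+A_2)\geq\big((E_1^2A_1)^{1/3}+(E_2^2A_2)^{1/3}\big)^3\geq C^\ast .
\]
This argument needs only $\gamma\in W^{2,2}$ and convergence in $C^1$.\smallskip

\textit{Case 2: At some multiple point, there is an outer gap for infinitely many $j$.}
Then $\gamma$ has a closed subarc of total curvature $-\pi$. Its tangents cannot stay in a closed half circle, so some subarc has total curvature less than $-\pi$. The same holds for $\gamma_j$ if $j$ is large. Take a shortest arc of $\gamma_j$ with total curvature $-\pi$. After a rotation, its tangent angle runs from $\frac\pi2$ to $-\frac\pi2$ and stays strictly in between. So the arc is a graph over the horizontal axis.

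We slide this arc upwards and insert two vertical segments. This keeps the energy and lowers the area. As long as the curve is embedded, its winding number is nonnegative, so the swept region lies in $\overline{\Omega_j}$. Hence there is a first contact. The moving arc and the fixed arc are both simple, and the former approaches the latter from within $\overline{\Omega_j}$. So only inner gaps occur, and Case 1 applies to the curve at first contact. Thus $\sI(\gamma_j)\geq C^\ast$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
\textit{Step 1: Convergence up to the threshold.}
If $\gamma_0$ is not stationary, then $\sI(\gamma(t))<C^\ast$ for $t>0$. By Lemma~\ref{lem:contact}, there is no first time at which embeddedness fails. So the solution converges exponentially by \eqref{eq:BH} and Theorem~\ref{thm:main}. Whether or not $\gamma_0$ is stationary, the limit is a circle by Lemma~\ref{lem:gap} and Proposition~\ref{prop:class}.\smallskip

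\textit{Step 2: Optimality.}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:class}, the set
\[
U=\{\gamma:\omega=1,\ \sI(\gamma)<\sI(\gamma_{1,2})\}
\]
is covered by the disjoint open sets $\mathfrak C$ and $\mathfrak D$. Curves of area zero belong to $\mathfrak D$. It thus suffices to join an embedded curve with $\sI<C^\ast+\varepsilon$ to a curve of area zero within $U$.

Place two copies of $\gamma^\ast$ with their cusps facing each other at a large distance $r$, and join them by a doubly traversed segment. The resulting closed curve $\Gamma$ has Lipschitz curvature, $\omega=1$ and $\sI(\Gamma)=C^\ast$. We deform it in two ways.

First, the parallel curves $\Gamma-\delta\nu$ are embedded for small $\delta>0$, since the two strands move apart. They tend to $\Gamma$ in $W^{2,2}$ as $\delta\to0$.

Second, fix $\phi\in C_c^\infty(0,1)$ with integral one. Displace one straight strand by $h\phi(s/r)\nu$, where $0\leq h\leq\sA(\Gamma)/r$. The area $\sA(\Gamma)-hr$ decreases to zero, while the energy grows by at most $Cr^{-5}$.

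For large $r$ and small $\delta$, Lemma~\ref{lem:gap} shows that both deformations stay below the level $\sI(\gamma_{1,2})$. Together they form a continuous path in $W^{2,2}$. Mollifying it at a small fixed scale gives the required path of smooth curves in $U$.
\end{proof}

\end{document}
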